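\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}\def\MM{\mathbb{M}}
\def\Disc{\mathrm{Disc}}\def\Res{\mathrm{Res}}\def\Jac{\mathrm{Jac}}
\def\Spec{\mathrm{Spec}}\def\Proj{\mathrm{Proj}}\def\Ann{\mathrm{Ann}}
\def\dv{\mathrm{div}}\def\rk{\mathrm{rank}}
\def\pp{\mathfrak{P}}\def\Dc{\mathcal{D}}\def\Rc{\mathcal{R}}
\def\Oc{\mathcal{O}}\def\Kc{\mathcal{K}}

\title[The discriminant in any codimension]{The discriminant of homogeneous polynomials in any codimension and over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

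\begin{abstract}
The discriminant of $c$ homogeneous polynomials in $n$ variables is constructed, for every $1\leq c\leq n-1$, as an explicit alternating product of classical resultants. The corresponding ideal of inertia forms is then determined over every commutative ring $k$. It is generated by the discriminant when $n-c$ is even. When $n-c$ is odd, the discriminant equals $\pm(P^2-4Q)$, and the additional generators are the products of $P$ by the elements of $k$ killed by $2$. In the same generality, the incidence scheme is identified with a blow-up and the base change formula is completely factorized.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_c$ be homogeneous polynomials in $n>c$ variables, not all of degree one. Over the complex numbers, the systems that fail to define a smooth projective variety of codimension $c$ form an irreducible hypersurface, whose equation is the discriminant \cite{GKZ}. Over a commutative ring $k$, this hypersurface is replaced by an ideal of inertia forms ${}_k\pp$, obtained by eliminating the variables from the generic $f_i$ and the maximal minors of their Jacobian matrix. Two problems arise. The first is to express the discriminant through resultants, which normalizes it and allows one to compute with it. The second is to compare it with ${}_k\pp$.

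\medskip

Building on work of Demazure \cite{Dem} and Krull, Bus\'e and Jouanolou \cite{BJ} treated both problems for $c=1$ and $c=n-1$. Their main theorems \cite[Theorems 3.23, 3.24 and 4.26]{BJ} state that, when $k$ is a domain, the discriminant is a prime generator of ${}_k\pp$, except if $2=0$ and $n-c$ is odd, in which case it is the square of such a generator. For $c=n-1$ they also cover the rings in which $2$ is a nonzero divisor. Bus\'e and Nonkan\'e \cite{BN} later found a resultant formula for $(c,n)=(2,4)$, and computed ${}_k\pp$ in that case when $k$ is a unique factorization domain.

For general $c$, Benoist \cite{Be} determined the degrees of the discriminant and its factorization modulo each prime. When $n-c$ is odd, the discriminant is a square modulo $4$ up to sign. This is due to Saito \cite{Sa} for hypersurfaces; see Terakado \cite{Te} for complete intersections. The Cayley trick \cite{GKZ} and determinantal resultants \cite{Bu} lead to determinants of complexes for any $c$, but not to formulas in terms of the classical resultant in $n$ variables.

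\medskip

To our knowledge, no formula of the latter kind was available for the other pairs $(c,n)$. Nor was ${}_k\pp$ known over a general ring, even for hypersurfaces. An example of Ap\'ery and Jouanolou \cite[\S 8.5.2]{AJ}, recalled in \cite{BJ}, shows that it need not be principal. In this paper we solve both problems with no restriction on $c$ or on $k$.

\medskip

Section \ref{sec:prel} collects the preliminaries, among them Benoist's theorem, which we use as an input. In Section \ref{sec:def} we define the discriminant for all $c$ by an alternating product of resultants of the $f_i$ and of minors of their Jacobian matrix (Theorem \ref{thm:formula}). This product contains the formulas of \cite{BJ} and \cite{BN} as particular cases.

Section \ref{sec:inertia} contains the main result, Theorem \ref{thm:main}. For every commutative ring $k$,
$$
{}_k\pp=\begin{cases}
(\Disc) & \text{if $n-c$ is even},\\
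(\Disc)+\Ann_k(2)\cdot(P) & \text{if $n-c$ is odd},
\end{cases}
$$
where, in the second case, $\pm\Disc=P^2-4Q$ over the integers. We deduce exactly when ${}_k\pp$ is principal. The proof consists in adjoining $P/2$ to the coordinate ring of the discriminant locus, which produces a ring that behaves well under every change of $k$. The incidence scheme is always an explicit blow-up of this ring (Theorem \ref{thm:blowup}). A statement of this type was obtained in \cite[\S 4.7]{BJ} for $c=1$, provided $n$ is odd or $2$ is a nonzero divisor.

Finally, Section \ref{sec:base} gives the complete factorization of the discriminant of a composition $f\circ g$, for all $c$ and in every characteristic. This was known for $c=n-1$ \cite[Theorem 3.31]{BJ}. For $c=1$, \cite[Proposition 4.15]{BJ} leaves one factor unanalyzed.

\medskip

Rings are commutative and unital. References to \cite{BJ} follow the numbering of its arXiv version.

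\section{Preliminaries}\label{sec:prel}

Fix integers $1\leq c\leq n-1$ and positive degrees $d_1,\ldots,d_c$, not all equal to $1$. We number them so that $d_1\geq 2$, and we set
$$m:=n-c,\qquad e_i:=d_i-1.$$
The letter $\kappa$ always denotes an algebraically closed field. We call it \emph{exceptional} if its characteristic is $2$ and $m$ is odd.

\subsection{Inertia forms}
Let $f_i=\sum_{|\alpha|=d_i}U_{i,\alpha}X^\alpha$ be the generic forms in $X_1,\ldots,X_n$. For a ring $k$, put ${}_kA:=k[U_{i,\alpha}]$ and $\Af:=\Spec({}_kA)$. We write $I_c(-)$ for the ideal of $c$-minors of a matrix, and set
$$\Dc:=(f_1,\ldots,f_c)+I_c(\Jac f),\qquad {}_kZ:=\Proj({}_kA[X]/\Dc)\subset\PP^{n-1}\times\Af .$$
An \emph{inertia form} is an element of the saturation of $\Dc$ with respect to $(X_1,\ldots,X_n)$. Those of degree zero form the ideal ${}_k\pp\subset{}_kA$. If $F$ is a family of $c$ forms parameterized by a scheme $T$, its \emph{singular scheme} is the pull-back of ${}_\ZZ Z$ to $\PP^{n-1}\times T$. Projections along $\PP^{n-1}$ are denoted by $\pi$.

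On the chart $X_n\neq0$ we use the coordinates $x_j=X_j/X_n$. We denote by $\tilde h$ the dehomogenization of a form $h$, and by $x^\alpha$ that of $X^\alpha$. Let ${}_kS$ be the coordinate ring of ${}_kZ$ on this chart, and let $y$ be the $c\times(n-1)$ matrix with entries $y_{i,j}=\partial\tilde f_i/\partial x_j$.

\begin{lem}\label{lem:chart}
The ring ${}_kS=k\otimes{}_\ZZ S$ is free over $k$, and it is a domain if $k$ is. The chart $X_n\neq0$ is schematically dense in ${}_kZ$, so that
$${}_k\pp=\ker({}_kA\to{}_kS).$$
The scheme ${}_\kappa Z$ is integral and Cohen--Macaulay of codimension $n$, and it is smooth where $\Jac f$ has rank $c-1$.
\end{lem}

\begin{proof}
By Euler's identity, ${}_kS$ is the quotient of ${}_kA[x]$ by the $\tilde f_i$ and $I_c(y)$. Replacing the coefficients of $X_n^{d_i}$ and $X_jX_n^{d_i-1}$ in $f_i$ by $\tilde f_i$ and $y_{i,j}$ is a triangular change of variables. Hence ${}_kS$ is a polynomial ring over the generic determinantal ring $k[y]/I_c(y)$, and the $x_j$ are among its variables.

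This determinantal ring is free over $k$, and is a domain if $k$ is. Over a field it is Cohen--Macaulay of codimension $m$, and smooth where the rank is $c-1$ \cite[\S\S 2 and 5]{BV}. The same description holds on each chart $X_j\neq0$, and shows that $X_n/X_j$ is a nonzero divisor there.
\end{proof}

As in \cite{BJ}, we shall pass from prime fields to arbitrary rings by flatness.

\begin{lem}\label{lem:flat}
Let $u:M\to N$ be an injective map of abelian groups, with $N$ torsion-free. If $u\otimes\FF_p$ is injective for every prime $p$, then $u\otimes k$ is injective for every ring $k$.
\end{lem}

\begin{proof}
The cokernel of $u$ has no $p$-torsion for any $p$, hence is flat.
\end{proof}

\subsection{The resultant and cycles}
We use the resultant $\Res$ of $n$ forms in $n$ variables, normalized as in \cite{J91}. For generic forms $h_1,\ldots,h_n$ of positive degrees over $\kappa$, it is irreducible, and the smooth variety $V(h)$ projects birationally onto its zero locus \cite[\S\S 2 and 4.6]{J91}. In terms of cycles,
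\begin{equation}\label{eq:rescycle}
\pi_*[V(h_1,\ldots,h_n)]=\dv\,\Res(h_1,\ldots,h_n).
\end{equation}
Such identities can be specialized as follows.

\begin{lem}\label{lem:pull}
Let $\varphi:T'\to T$ be a morphism of smooth varieties over $\kappa$.
\begin{itemize}
\item[\rm(i)] Let $V_i\subset T$ be Cohen--Macaulay subschemes of pure codimension $r$ whose inverse images have codimension at least $r$. If $\sum n_i[V_i]=0$, then $\sum n_i[\varphi^{-1}V_i]=0$.
\item[\rm(ii)] Let $V\subset\PP^{n-1}\times T$ be Cohen--Macaulay of pure codimension $n$, with $\pi_*[V]=\dv(H)$. If its inverse image $V'\subset\PP^{n-1}\times T'$ has codimension at least $n$, then $H\circ\varphi\neq0$ and $\pi_*[V']=\dv(H\circ\varphi)$.
\end{itemize}
\end{lem}

\begin{proof}
The refined Gysin map of $\varphi$ is additive and commutes with proper push-forward \cite[Theorem 6.2 and \S 8.1]{Fu}. It sends a Cohen--Macaulay subscheme whose inverse image has the expected codimension to the cycle of this inverse image \cite[Proposition 7.1]{Fu}. The resulting equalities hold in the Chow groups of $\bigcup\varphi^{-1}V_i$ and of $\pi(V')$, in dimensions $\dim T'-r$ and $\dim T'-1$ respectively. These schemes have no component of larger dimension, so the equalities hold between cycles.
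\end{proof}

\subsection{Ordinary double points}
Let $F_1,\ldots,F_c$ be forms over $\kappa$, and let $z$ be a common zero at which their Jacobian matrix has rank $c-1$. Dehomogenize near $z$. There is a vector $\lambda\neq0$, unique up to a scalar, such that $\sum\lambda_i\tilde F_i$ vanishes to order at least two at $z$. Let $q$ be the restriction of its quadratic part to the kernel of $d\tilde F$ at $z$, which has dimension $m$.

We say that $z$ is an \emph{ordinary double point} if $q$ vanishes at no nonzero vector of the radical of its polar form. This is an open condition. When it holds, the radical is a line if $\kappa$ is exceptional, and is zero otherwise. The next lemma is a variant of the classical local description of such points \cite[Expos\'e XV]{SGA}.

\begin{lem}\label{lem:local}
Let $\Lambda$ be $\kappa$ or, in positive characteristic, its ring of Witt vectors. Let $F$ be a family of forms parameterized by an affine space $T$ over $\Lambda$, with singular scheme $Z_T$. Let $z$ be an ordinary double point of the member of $F$ at $\tau\in T(\kappa)$. Denote by $\Oc$ and $\Oc'$ the completed local rings of $T$ at $\tau$ and of $Z_T$ at $z$. Then $z$ is isolated in its fiber, and the following hold.
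\begin{itemize}
\item[\rm(i)] If $\kappa$ is not exceptional, $\Oc\to\Oc'$ is surjective.
\item[\rm(ii)] If $\kappa$ is exceptional and $Z_T\otimes\kappa$ is smooth of dimension $\dim(T\otimes\kappa)-1$ at $z$, then in suitable coordinates $\Oc\to\Oc'$ is
$$\Lambda[[a,b,s]]\longrightarrow\Lambda[[t,s]],\qquad a\mapsto t^2,\quad b\mapsto-2t,$$
where $s$ stands for a list of variables.
\end{itemize}
\end{lem}

\begin{proof}
Suppose for instance that $\lambda_1\neq0$. Then $\tilde F_2,\ldots,\tilde F_c$ can be completed by $t_1,\ldots,t_m$ to a system of formal coordinates at $z$ over $\Oc$. Let $\phi\in\Oc[[t_1,\ldots,t_m]]$ be the restriction of $\tilde F_1$ to $\tilde F_2=\cdots=\tilde F_c=0$. The ideal of Jacobian minors does not depend on the coordinates, so
$$\Oc'=\Oc[[t_1,\ldots,t_m]]/(\phi,\partial_1\phi,\ldots,\partial_m\phi).$$
Modulo the maximal ideal of $\Oc$, the series $\phi$ begins with $q/\lambda_1$. If $\kappa$ is not exceptional, the linear parts of the $\partial_j\phi$ are independent, and (i) follows.

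Otherwise, take the radical as $t_1$-axis and write $t=t_1$. The equations $\partial_2\phi=\cdots=\partial_m\phi=0$ can be solved for $t_2,\ldots,t_m$. Substituting the solution in $\phi$ gives $\psi\in\Oc[[t]]$ with $\Oc'=\Oc[[t]]/(\psi,\psi')$. Since $q$ is nonzero on the radical, $\psi$ has order two modulo the maximal ideal of $\Oc$. Weierstrass preparation yields $a,b$ in this maximal ideal such that
$$\Oc'=\Oc[[t]]/(t^2+bt+a,\;2t+b).$$
In both cases $\Oc'$ is finite over $\Oc$, so $z$ is isolated in its fiber.

Under the hypothesis of (ii), the two equations above have independent linear parts modulo $2$. These are the linear parts of $a$ and $b$. Hence $a,b$ belong to a system of formal coordinates of $\Oc$ over $\Lambda$, and solving the equations gives $b=-2t$ and $a=t^2$.
\end{proof}

\subsection{The discriminant locus}
Let $q$ be a quadratic form in $m$ variables over $\kappa$ satisfying the above condition. The system
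\begin{equation}\label{eq:odp}
f_1=q(X_1,\ldots,X_m)X_n^{d_1-2},\qquad f_i=X_{m+i-1}X_n^{d_i-1}\quad(2\leq i\leq c)
\end{equation}
has an ordinary double point at $(0:\cdots:0:1)$. Thus $\pi$ is generically finite on ${}_\kappa Z$, and ${}_k\pp$ is a prime ideal of height one for every field $k$. It follows that ${}_\ZZ\pp={}_\QQ\pp\cap{}_\ZZ A$ is generated by a primitive, irreducible and homogeneous polynomial $\Delta$, unique up to sign.

\begin{thm}[Benoist {\cite[Th\'eor\`eme 1.7]{Be}}]\label{thm:benoist}
The reduction of $\Delta$ modulo a prime $p$ is irreducible, unless $p=2$ and $m$ is odd. In the latter case it is the square of an irreducible polynomial $P_0$.
\end{thm}

The reduction of $\Delta$ lies in the height one prime ${}_{\FF_p}\pp$. Therefore ${}_{\FF_p}\pp$ is generated by $\Delta$ in the first case, and by $P_0$ in the second.

\begin{lem}\label{lem:deriv}
Put $D_{i,\alpha}:=\partial\Delta/\partial U_{i,\alpha}$, and write $D_i$ for $D_{i,\alpha}$ when $X^\alpha=X_n^{d_i}$. In ${}_\ZZ S$ we have
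\begin{equation}\label{eq:deriv}
D_{i,\alpha}=x^\alpha D_i,\qquad \sum_{i=1}^cD_i\,y_{i,j}=0\quad(1\leq j\leq n-1).
\end{equation}
If $\kappa$ has characteristic zero, then $\pi_*[{}_\kappa Z]=\dv(\Delta)$.
\end{lem}

\begin{proof}
The fraction field $L$ of ${}_\ZZ S$ is a finite extension of that of ${}_\QQ A/(\Delta)$. So the $dU_{i,\alpha}$ span $\Omega_{L/\QQ}$ and satisfy a single linear relation, up to a scalar. One nontrivial relation is $\sum D_{i,\alpha}\,dU_{i,\alpha}=0$. To get another, choose $\lambda\in L^c\setminus\{0\}$ with $\lambda y=0$. Then
$$0=\sum_i\lambda_i\,d\tilde f_i=\sum_{i,\alpha}\lambda_ix^\alpha\,dU_{i,\alpha}.$$
The two relations are proportional, which gives \eqref{eq:deriv}. Some $D_i$ is nonzero in $L$, so each $x_j$ is a quotient of two derivatives of $\Delta$. Hence ${}_\QQ Z$ is birational to $V(\Delta)$, and the last claim follows by extension of scalars.
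\end{proof}

\section{Definition of the discriminant}\label{sec:def}

\subsection{Minors with consecutive columns}
Let $\MM$ be the space of $c\times(n-1)$ matrices over $\kappa$, and $Y\subset\MM$ the variety of matrices of rank less than $c$. For $1\leq i\leq c$ and $1\leq j\leq m$, denote by $M_{i,j}$ the minor formed with the rows $1,\ldots,i$ and the columns $j,\ldots,j+i-1$. Set $M_{0,j}:=1$.

For $\nu\in\{1,\ldots,c\}^m$, the sequence $M_{\nu_1,1},\ldots,M_{\nu_m,m}$ is regular, and so are its subsequences. Indeed, for a diagonal term order the initial terms of these minors lie on different diagonals, hence are pairwise coprime. (This argument is familiar for adjacent minors \cite{HS}.) Let $Y_\nu\subset\MM$ be the complete intersection they define.

Introduce indeterminates $w_{i,j}$, set $w_{0,j}:=0$, and define integers $\varepsilon(\nu)$ by
\begin{equation}\label{eq:eps}
\sum_{1\leq i_1\leq\cdots\leq i_m\leq c}\ \prod_{j=1}^m\,(w_{i_j,j}-w_{i_j-1,j})
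=\sum_\nu\varepsilon(\nu)\,w_{\nu_1,1}\cdots w_{\nu_m,m}.
\end{equation}

\begin{prop}\label{prop:cycle}
We have the equality of cycles $[Y]=\sum_\nu\varepsilon(\nu)[Y_\nu]$.
\end{prop}

\begin{proof}
Let $H_{i,j}$ be the polynomial \eqref{eq:eps} with $(i,j)$ in place of $(c,m)$. With $H_{i,0}=1$ for $i\geq1$ and $H_{0,j}=0$ for $j\geq 1$, we have
$$H_{i,j}=H_{i-1,j}+(w_{i,j}-w_{i-1,j})H_{i,j-1}.$$
Let $Y_{i,j}\subset\MM$ be the variety, of codimension $j$, where the upper left $i\times(i+j-1)$ block has rank less than $i$. Thus $Y_{i,0}=\MM$, $Y_{0,j}=\emptyset$ and $Y_{c,m}=Y$. Define a linear map $\langle-\rangle$ by
$$\langle w_{\nu_1,1}\cdots w_{\nu_j,j}\rangle:=[V(M_{\nu_1,1},\ldots,M_{\nu_j,j})].$$
We prove that $\langle H_{i,j}\rangle=[Y_{i,j}]$ by induction on $i+j$.

The sequences being regular, multiplication by $w_{i,j}$ corresponds to proper intersection with the divisor of $M_{i,j}$ \cite[Lemma 1.7.2]{Fu}. By induction $Y_{i,j-1}$ is a component of one of the complete intersections in $\langle H_{i,j-1}\rangle$. So $M_{i,j}/M_{i-1,j}$ restricts to a nonzero rational function on $Y_{i,j-1}$, and it remains to show that its divisor is $[Y_{i,j}]-[Y_{i-1,j}]$.

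Let $\Gamma\subset\PP^{i-1}\times\MM$ consist of the pairs $(\lambda,y)$ such that $\sum_{r\leq i}\lambda_ry_{r,l}=0$ for all $l\leq i+j-2$. It is a vector bundle over $\PP^{i-1}$, and $\Gamma\to Y_{i,j-1}$ is proper and birational. In the minor $M_{i,j}$, replace the last row by the combination of the rows with coefficients $\lambda$. This shows that, on $\Gamma$,
$$\frac{M_{i,j}}{M_{i-1,j}}=\frac{\sum_{r\leq i}\lambda_r\,y_{r,i+j-1}}{\lambda_i}.$$
The numerator defines a subbundle of $\Gamma$, which maps birationally onto $Y_{i,j}$. The denominator defines the restriction of $\Gamma$ to a hyperplane, which maps birationally onto $Y_{i-1,j}$ (both are empty if $i=1$). We conclude by pushing this divisor forward \cite[Proposition 1.4]{Fu}.
\end{proof}

\subsection{The resultant formula}
We now evaluate the minors on the matrix $(\partial f_i/\partial X_j)_{i\leq c,\,j\leq n-1}$. Then $M_{i,j}$ is a form of degree $e_1+\cdots+e_i\geq1$, and we put
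$$\Rc_\nu(f):=\Res(f_1,\ldots,f_c,M_{\nu_1,1},\ldots,M_{\nu_m,m})\in{}_\ZZ A.$$
Let $\bar f$ be the system in $n-1$ variables obtained by setting $X_n=0$. Let $\bar\Delta$ be the analogue of $\Delta$ for $\bar f$ if $m\geq2$, and $\bar\Delta:=\Res(\bar f)$ if $m=1$.

\begin{thm}\label{thm:formula}
Each $\Rc_\nu(f)$ is a primitive polynomial, and
$$\prod_\nu\Rc_\nu(f)^{\varepsilon(\nu)}=\pm\Delta\bar\Delta.$$
\end{thm}

\begin{proof}
We first work over an arbitrary $\kappa$. Let $W\subset\PP^{n-1}\times\Af$ be defined by $f_1,\ldots,f_c$. It is a vector bundle over $\PP^{n-1}$. On the chart $X_l=1$, the entries of $\Jac f$ outside the $l$-th column are independent linear forms on its fibers, as in Lemma \ref{lem:chart}. Let $W_\nu\subset W$ be defined by $M_{\nu_1,1},\ldots,M_{\nu_m,m}$.

Consider the stratum $X_l\neq0$, $X_{l+1}=\cdots=X_n=0$, which has codimension $n-l$. The minors $M_{\nu_j,j}$ with $j\leq l-c$ involve only columns of index less than $l$. They therefore cut out a subset of codimension $\max(l-c,0)$ in each fiber over this stratum. Since $(n-l)+\max(l-c,0)\geq m$, the scheme $W_\nu$ has codimension at least $m$ in $W$. By \eqref{eq:rescycle} and Lemma \ref{lem:pull}(ii), $\Rc_\nu(f)$ is nonzero over $\kappa$ and
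\begin{equation}\label{eq:Wnu}
\pi_*[W_\nu]=\dv\,\Rc_\nu(f).
\end{equation}
As $\kappa$ is arbitrary, $\Rc_\nu(f)$ is primitive.

Let $Z^+\subset W_{(c,\ldots,c)}$ be the subscheme of $W$ defined by the $c$-minors of the first $n-1$ columns of $\Jac f$. Proposition \ref{prop:cycle} and Lemma \ref{lem:pull}(i), applied on each chart of $W$, give
\begin{equation}\label{eq:Zplus}
[Z^+]=\sum_\nu\varepsilon(\nu)[W_\nu].
\end{equation}
On the chart $X_n\neq0$, the scheme $Z^+$ coincides with $Z$. Its points with $X_n=0$ form the variety $\bar Z$ of singular points of $\bar f$, or of zeros of $\bar f$ if $m=1$. This variety is irreducible, of codimension $m$ in $W$.

To find the multiplicity of $\bar Z$, use the chart $X_{n-1}=1$ and call $C_1,\ldots,C_n$ the columns of $\Jac f$. There $W$ is an affine space, whose coordinates include $X_n$ and the entries of $C_1,\ldots,C_{n-2},C_n$. The ideal of $\bar Z$ is $(X_n)+I_c(C_1,\ldots,C_{n-2})$. By Euler's identity, the ideal of $Z^+$ is $I_c(C_1,\ldots,C_{n-2},X_nC_n)$. At the generic point of $\bar Z$, some $c$-minor of $(C_1,\ldots,C_{n-2},C_n)$ involving $C_n$ is invertible, so the two ideals agree there. Hence $[Z^+]=[Z]+[\bar Z]$.

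Now take $\kappa=\overline{\QQ}$ and push \eqref{eq:Zplus} forward. By \eqref{eq:Wnu}, Lemma \ref{lem:deriv} and \eqref{eq:rescycle}, the two sides of the claimed formula have the same divisor. Their ratio is a rational number, and it equals $\pm1$ because all the polynomials involved are primitive.
\end{proof}

\begin{defn}\label{def:disc}
The \emph{discriminant} $\Disc(f)\in{}_\ZZ A$ is defined, by induction on $m$, by the equality
\begin{equation}\label{eq:def}
\Disc(f)\,\Disc(\bar f)=\prod_{\nu\in\{1,\ldots,c\}^m}\Res(f_1,\ldots,f_c,M_{\nu_1,1},\ldots,M_{\nu_m,m})^{\varepsilon(\nu)},
\end{equation}
where $\Disc(\bar f)$ means $\Res(\bar f)$ if $m=1$. For forms with coefficients in any ring, the discriminant is obtained by specialization.
\end{defn}

By Theorem \ref{thm:formula}, $\Disc(f)$ is a polynomial and generates ${}_\ZZ\pp$. From now on we take $\Delta=\Disc(f)$. Renumbering the $f_i$ can only affect its sign. Once the denominators are cleared, \eqref{eq:def} holds over every ring.

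\begin{exmp}\rm
For $c=1$, the right-hand side of \eqref{eq:def} is $\Res(f_1,\partial_1f_1,\ldots,\partial_{n-1}f_1)$. For $m=1$ it is $\Res(f_1,\ldots,f_{n-1},M_{n-1,1})$. We recover \cite[Proposition 4.7 and Definition 3.5]{BJ}.

For $(c,n)=(2,4)$ it is $\Rc_{22}\Rc_{11}/\Rc_{21}$. Multiplicativity of the resultant gives $\Rc_{21}=\Rc_{11}\Res(f_1,f_2,\partial_2f_2,\partial_2f_1)$, and we recover the formula of \cite{BN} up to sign. For surfaces in $\PP^4$, the first new case, we obtain
$$\Disc(f_1,f_2)\,\Disc(\bar f_1,\bar f_2)=\frac{\Rc_{222}\,\Rc_{211}\,\Rc_{112}}{\Rc_{221}\,\Rc_{212}}.$$
\end{exmp}

The following consequence will be needed in Section \ref{sec:base}.

\begin{cor}\label{cor:length}
Let $f$ be a system over a field $L$ whose coefficients are algebraically independent over the prime field. The quotient of $L[X]$ by the $f_i$ and the $c$-minors of the first $n-1$ columns of $\Jac f$ has length
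\begin{equation}\label{eq:rho}
\rho:=d_1\cdots d_c\sum_{1\leq i_1\leq\cdots\leq i_m\leq c}e_{i_1}\cdots e_{i_m}.
\end{equation}
\end{cor}

\begin{proof}
We may assume $L$ algebraically closed. Consider the map $\Af^n\to\Af^c\times\MM$ given by the $f_i$ and their first $n-1$ derivatives. Since $\Rc_\nu(f)\neq0$, the inverse image of $\{0\}\times Y_\nu$ is supported at the origin. Its length is the product of the degrees, $d_1\cdots d_c\prod_j(e_1+\cdots+e_{\nu_j})$. Apply Proposition \ref{prop:cycle} and Lemma \ref{lem:pull}(i), and substitute $w_{i,j}=e_1+\cdots+e_i$ in \eqref{eq:eps}.
\end{proof}

\section{Inertia forms and the discriminant}\label{sec:inertia}

\subsection{Reduction modulo $4$}
In this paragraph $m$ is odd. Choose a homogeneous lift $P\in{}_\ZZ A$ of the polynomial $P_0$ of Theorem \ref{thm:benoist}. It vanishes on ${}_{\FF_2}Z$, and ${}_\ZZ Z$ is flat over $\ZZ$. Hence
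$$\theta:=P/2$$
is a regular function on ${}_\ZZ Z$. The key point is that $\theta$ is a genuinely new function modulo $2$.

\begin{lem}\label{lem:key}
There are a domain $E$ containing ${}_{\FF_2}S$ and a derivation $\delta$ of $E$ that kills the image of ${}_{\FF_2}A$ and satisfies $\delta(\theta)\neq0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:local}(ii) to the generic family over the Witt vectors $\Lambda$ of $\kappa=\overline{\FF}_2$, at the point \eqref{eq:odp}. Its hypothesis holds by Lemma \ref{lem:chart}. Let $E:=\Oc'/2\Oc'=\kappa[[t,s]]$. It is a completed local ring of the domain ${}_\kappa S$, so it contains ${}_{\FF_2}S$. The image of $\Oc$ in $E$ is $\kappa[[t^2,s]]$, which is killed by $\delta:=\partial/\partial t$.

The kernel of $\Oc\to E$ is $(2,b)$, so $P=bv+2h$ with $v,h\in\Oc$. In $\Oc'$ we have $b=-2t$. Therefore $\theta=h-tv$, and $\delta(\theta)=v$ in $E$.

If this element were zero, then $v\in(2,b)$, and $b^2$ would divide $P_0$ in $\kappa[[a,b,s]]$. But ${}_\kappa A/(P_0)$ is reduced, because $P_0$ is irreducible over the perfect field $\FF_2$. Its completed local rings are then reduced too, a contradiction.
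\end{proof}

The congruence in the next statement is known \cite{Sa,Te}. We derive it from the lemma.

\begin{prop}\label{prop:mod4}
There are a sign $\sigma$ and a homogeneous $Q\in{}_\ZZ A$ such that $\sigma\Disc(f)=P^2-4Q$. Moreover $\theta^2=Q$ on ${}_\ZZ Z$.
\end{prop}

\begin{proof}
Write $\Delta=P^2+2G_1$. In ${}_\ZZ S$ this gives $G_1=-2\theta^2$, so the reduction of $G_1$ lies in ${}_{\FF_2}\pp=(P_0)$. Thus
$$\Delta=P^2+2PG+4G_2,$$
with $G$ homogeneous of the same degree as $P$. In ${}_\ZZ S$ we get $\theta^2+G\theta+G_2=0$. Reducing modulo $2$ and applying $\delta$ yields $G\,\delta(\theta)=0$. Hence $P_0$ divides the reduction of $G$, and for degree reasons $G\equiv0$ or $G\equiv P$ modulo $2$. So $\Delta\equiv\pm P^2$ modulo $4$. The last claim follows from $0=P^2-4Q=4(\theta^2-Q)$.
\end{proof}

\subsection{The ideal of inertia forms}
For any ring $k$, define
$$
{}_kR:=\begin{cases}
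{}_kA/(\Disc(f)) & \text{if $m$ is even},\\
{}_kA[\Theta]/(\Theta^2-Q,\;2\Theta-P) & \text{if $m$ is odd}.
\end{cases}
$$
Sending $\Theta$ to $\theta$, we factor $\pi$ through a morphism ${}_kZ\to\Spec({}_kR)$.

\begin{prop}\label{prop:inj}
The map ${}_kR\to{}_kS$ is injective for every ring $k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flat}, it suffices to treat $k=\ZZ$ and $k=\FF_p$. For even $m$, we have already seen that $\Delta$ generates ${}_k\pp$ in these cases.

Let $m$ be odd. As a module over ${}_kA$, the ring ${}_kR$ has generators $1,\Theta$ and the two relations
\begin{equation}\label{eq:pres}
2\Theta-P=0,\qquad 2Q-P\Theta=0.
\end{equation}
The determinant of this presentation is $\pm\Delta$, which is nonzero modulo every prime. So the presentation matrix remains injective modulo every prime, and ${}_\ZZ R$ is torsion-free.

If $k=\QQ$, or $k=\FF_p$ with $p$ odd, then ${}_kR={}_kA/(\Delta)={}_kA/{}_k\pp$ embeds in ${}_kS$. The case $k=\ZZ$ follows from the case $k=\QQ$. Finally, ${}_{\FF_2}R$ is free with basis $1,\Theta$ over ${}_{\FF_2}A/(P_0)\subset{}_{\FF_2}S$. If $u,v$ are elements of the latter subring with $u+v\theta=0$, then applying $\delta$ gives $v=0$, and then $u=0$.
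\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be any commutative ring.
\begin{itemize}
\item[\rm(i)] If $n-c$ is even, then ${}_k\pp=(\Disc(f))$.
\item[\rm(ii)] If $n-c$ is odd, then ${}_k\pp$ is generated by $\Disc(f)$ and by the elements $rP$ with $r\in k$ and $2r=0$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:chart} and Proposition \ref{prop:inj}, ${}_k\pp$ is the kernel of ${}_kA\to{}_kR$. This proves (i).

Let $m$ be odd. The kernel contains $\Disc(f)$, and it contains $rP$ when $2r=0$, because $rP=2r\Theta$ in ${}_kR$. Conversely, by \eqref{eq:pres}, any element of the kernel can be written
$$u(2\Theta-P)+v(2Q-P\Theta)=2Qv-Pu,\qquad u,v\in{}_kA,\quad 2u=vP.$$
Since $k/2k$ is an $\FF_2$-algebra and $P_0\neq0$, the polynomial $P$ is a nonzero divisor in ${}_{k/2k}A$. Hence $v=2v'$ for some $v'$. Then $u':=u-v'P$ is killed by $2$, so its coefficients lie in $\Ann_k(2)$. We conclude by observing that
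$$2Qv-Pu=-v'(P^2-4Q)-u'P.\qedhere$$
\end{proof}

For example, if $n-c$ is odd and $k=\ZZ/2^r\ZZ$, then ${}_k\pp=(\Disc(f),2^{r-1}P)$.

\begin{cor}\label{cor:principal}
If $n-c$ is even, ${}_k\pp$ is principal for every $k$. If $n-c$ is odd, it is principal if and only if $k=k_1\times k_2$, where $2=0$ in $k_1$ and $2$ is a nonzero divisor in $k_2$ (either factor may be zero).

If $k$ is a domain, $\Disc(f)$ is a prime generator of ${}_k\pp$, unless $2=0$ and $n-c$ is odd. In that case $\Disc(f)=P^2$ and $P$ is a prime generator of ${}_k\pp$.
\end{cor}

\begin{proof}
Only the criterion for odd $m$ needs an argument. Put $I=\Ann_k(2)$, and let $A_+$ be the ideal generated by the $U_{i,\alpha}$. The graded module ${}_k\pp/A_+\cdot{}_k\pp$ is concentrated in the degrees of $P$ and of $\Delta$. Its first component is $IP\simeq I$. Its second component is generated by $\Delta$ and is isomorphic to $k/I$. Indeed, $r\Delta=\pm rP^2$ for $r\in I$, whereas $r\Delta\in I\cdot{}_kA$ forces $2r=0$ because $\Delta$ is primitive.

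If ${}_k\pp$ is principal, then $I\oplus k/I$ is a cyclic $k$-module. So $I$ is principal, and $I/I^2\oplus k/I$ is cyclic over $k/I$, which forces $I=I^2$. Thus $I$ is generated by an idempotent $e$, and this is the stated condition. Conversely, if $I=(e)$ with $e^2=e$, then $eP+(1-e)\Delta$ generates ${}_k\pp$.
\end{proof}

\subsection{Effective blow-up structure}
In the exceptional case all the derivatives of the discriminant vanish, so they cannot locate the singular point. We replace them by the following elements of ${}_kR$:
$$
\omega_{i,\alpha}:=\begin{cases}
\partial\Delta/\partial U_{i,\alpha} & \text{if $m$ is even},\\
\Theta\,\partial P/\partial U_{i,\alpha}-\partial Q/\partial U_{i,\alpha} & \text{if $m$ is odd}.
\end{cases}
$$
For $1\leq j\leq n$, let $\Delta_j:=\omega_{1,\alpha}$ where $X^\alpha=X_jX_n^{d_1-1}$.

\begin{thm}\label{thm:blowup}
Let $k$ be any commutative ring. Then $\Delta_n$ is a nonzero divisor in ${}_kR$, and ${}_kZ\to\Spec({}_kR)$ is the blow-up of the ideal $(\Delta_1,\ldots,\Delta_n)$. A form $h\in{}_kA[X]$, of any degree, is an inertia form of $\Dc$ if and only if $h(\Delta_1,\ldots,\Delta_n)=0$ in ${}_kR$.
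\end{thm}

\begin{proof}
For odd $m$ we have $4\omega_{i,\alpha}=\sigma D_{i,\alpha}$ in the torsion-free ring ${}_\ZZ S$. So, for every $m$, the relations \eqref{eq:deriv} hold with $\omega$ in place of $D$. They hold first in ${}_\ZZ S$, and then in every ${}_kS$. In particular $\Delta_j=x_j\Delta_n$ for $j<n$.

We claim that $\Delta_n=\omega_1$ is nonzero in ${}_{\FF_p}S$ for every prime $p$. An irreducible polynomial over $\FF_p$ has a nonzero partial derivative, which it does not divide. Apply this to $P_0$ if $p=2$ and $m$ is odd, using the basis $1,\Theta$ of ${}_{\FF_2}R$, and to $\Delta$ otherwise. We find that some $\omega_{i,\alpha}$ is nonzero in ${}_{\FF_p}R\subset{}_{\FF_p}S$. By \eqref{eq:deriv}, $(\omega_1,\ldots,\omega_c)$ is then a nontrivial relation between the rows of $y$. The rows $2,\ldots,c$ are linearly independent over the domain ${}_{\FF_p}S$, so $\omega_1\neq0$.

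By Lemma \ref{lem:flat}, $\Delta_n$ is a nonzero divisor in ${}_kS$ for every $k$, hence also in ${}_kR$. View ${}_kZ$ as a closed subscheme of $\PP^{n-1}$ over ${}_kR$. A form $h\in{}_kR[X]$ of degree $r$ vanishes on it if and only if $\tilde h=0$ in ${}_kS$. Since
$$h(\Delta_1,\ldots,\Delta_n)=\Delta_n^r\,\tilde h\quad\text{in }{}_kS,$$
Proposition \ref{prop:inj} shows that this happens if and only if $h(\Delta_1,\ldots,\Delta_n)=0$ in ${}_kR$. The homogeneous coordinate ring of ${}_kZ$ over ${}_kR$ is therefore the Rees algebra of $(\Delta_1,\ldots,\Delta_n)$.
\end{proof}

\begin{cor}\label{cor:push}
For every algebraically closed field $\kappa$, $\pi_*[{}_\kappa Z]=\dv\,\Disc(f)$.
\end{cor}

\begin{proof}
The variety ${}_\kappa Z$ is birational to the integral scheme $\Spec({}_\kappa R)$. If $\kappa$ is not exceptional, this scheme is $V(\Delta)$. Otherwise it is finite and flat of degree two over $V(P)$, and $\Delta=P^2$.
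\end{proof}

For $c=1$ over a domain, the generic degree of $\pi$ is also determined by Poonen and Stoll \cite{PS}.

\section{The base change formula}\label{sec:base}

Let $g_1,\ldots,g_n$ be generic forms of the same degree $d\geq2$ in $X_1,\ldots,X_n$. Let $f\circ g$ be the system of the forms $f_i(g_1,\ldots,g_n)$, and let $\rho$ be the integer \eqref{eq:rho}.

\begin{thm}\label{thm:base}
There is a polynomial $K(f,g)$ over $\ZZ$, in the coefficients of $f$ and $g$, such that
$$\Disc(f\circ g)=\Disc(f)^{d^{n-1}}\,\Res(g_1,\ldots,g_n)^{\rho}\,K(f,g).$$
Over any domain $k$, the polynomial $K$ is prime, unless $2=0$ in $k$ and $n-c$ is odd. In that case it is the square of a prime polynomial.
\end{thm}

\begin{proof}
Let $T$ be the affine space of pairs $(f,g)$ over $\kappa$, and $Z'\subset\PP^{n-1}\times T$ the singular scheme of $F=f\circ g$. We compute the cycle $[Z']$ and push it forward.

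On the chart $X_n=1$, set $u=\tilde g(x)$ and $G=(\partial\tilde g_l/\partial x_j)$, a matrix of size $n\times(n-1)$. As in Lemma \ref{lem:chart}, the entries of $x$, $u$ and $G$ are part of a system of coordinates. The ideal of $Z'$ is
\begin{equation}\label{eq:Zprime}
(f_1(u),\ldots,f_c(u))+I_c(\Jac f(u)\cdot G).
\end{equation}
The connected group $\mathrm{GL}_n\times\mathrm{GL}_n$ acts by linear changes in the source and in the target of $g$, and it preserves each component of $Z'$. So every component meets this chart, and every component on which $u\neq0$ meets the open set $u_n\neq0$.

\medskip

\emph{The base points of $g$.} The variety $Z_0=V(g_1,\ldots,g_n)$ has codimension $n$, and it is contained in $Z'$ because $d_1\geq2$. The local ring of $\PP^{n-1}\times T$ at its generic point is $L[u]_{(u)}$, where $L$ is generated over $\kappa$ by the coordinates other than $u$.

Complete $G$ to an invertible matrix over $\kappa(G)$, and use this matrix to change the variables $u$. The coefficients of the transformed system $f$ are still algebraically independent, and \eqref{eq:Zprime} becomes the homogeneous ideal of Corollary \ref{cor:length}. Thus $Z_0$ has multiplicity $\rho$ in $Z'$. By \eqref{eq:rescycle}, $\pi_*[Z_0]=\dv\,\Res(g)$.

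\medskip

\emph{The other components.} Suppose that $u_n\neq0$ and $f(u)=0$. Let $J$ be formed by the first $n-1$ columns of $\Jac f(u)$. Let $G'$ be the square matrix whose $l$-th row is $G_l-(u_l/u_n)G_n$, where $G_l$ is the $l$-th row of $G$. Euler's identity gives $\Jac f(u)\cdot G=JG'$. The entries of $J$ and $G'$ are independent coordinates on the locus under consideration, and $Z'$ is defined there by $I_c(JG')$.

The locus $\rk\,J<c$ is irreducible of codimension $m$. At its generic point $G'$ is invertible, so $I_c(JG')=I_c(J)$ there. Where $J$ has rank $c$, the linear map $G'\mapsto JG'$ is surjective, so $I_c(JG')$ defines an integral subscheme of codimension $m$. Call $Z_1$ and $Z_2$ the closures of these two loci. We have shown that $Z'$ has pure codimension $n$ and that
$$[Z']=\rho[Z_0]+[Z_1]+[Z_2].$$

Over the open set $\Res(g)\neq0$, the map $(x,f,g)\mapsto(g(x),f,g)$ is finite and flat of degree $d^{n-1}$, and $Z_1$ is the inverse image of the singular scheme of $f$. By Corollary \ref{cor:push}, $\pi_*[Z_1]=d^{n-1}\dv\,\Disc(f)$. The same corollary and Lemma \ref{lem:pull}(ii) give $\pi_*[Z']=\dv\,\Disc(f\circ g)$.

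Taking $\kappa=\overline\QQ$, we see that the primitive polynomial $\Disc(f)^{d^{n-1}}\Res(g)^\rho$ divides $\Disc(f\circ g)$ over $\ZZ$. This defines $K$. Over every $\kappa$, we then have $K\neq0$ and
\begin{equation}\label{eq:divK}
\dv\,K=\pi_*[Z_2].
\end{equation}

\medskip

\emph{The general point of $Z_2$.} Let $\Omega$ be the open subset of $Z'$ where $u\neq0$, $\Jac f(u)$ has rank $c$, and $\Jac F(x)$ has rank $c-1$. By the above description it is smooth and dense in $Z_2$. At a point of $\Omega$, let $\lambda$ span the relations between the rows of $\Jac F(x)$, and put
$$\xi:=\lambda\cdot\Jac f(u)\neq0.$$
The form $\xi g:=\sum\xi_lg_l$ is singular at $x$.

Add to $g$ a vector $g'$ of forms vanishing to order at least two at $x$. The point stays in $\Omega$, with the same $u$, $\lambda$ and $\xi$. The quadratic part of $\sum\lambda_i\tilde F_i$ at $x$ changes by that of $\xi\tilde g'$, which is arbitrary since $d\geq2$. Hence there is a dense open subset $\Omega'\subset\Omega$ on which:
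\begin{itemize}
\item[(a)] $x$ is an ordinary double point of $F$;
\item[(b)] if $d=2$, then $x$ is the only singular point of the quadric $\xi g$.
\end{itemize}
By (a) and Lemma \ref{lem:local}, $\Kc:=\pi(Z_2)$ is an irreducible hypersurface of $T$.

\medskip

\emph{A general point of $\Kc$ has a single preimage in $Z_2$.} The image of $Z_2\setminus\Omega'$ has codimension at least two in $T$. So it suffices to show that the pairs $(f,g)$ with two preimages $x\neq x'$ in $\Omega'$ also form a set of codimension at least two.

Fix $f$, $x$ and $x'$, and choose coordinates in which $x$ and $x'$ are the first two basis vectors. The data $(u,[\xi])$ attached to $x$ depend on at most $(n-c)+(c-1)=n-1$ parameters. The same holds for the data $(u',[\xi'])$ attached to $x'$. Once these are given, the coefficient vectors of $g$ satisfy the following conditions:
\begin{itemize}
\item those of $X_1^d$ and $X_2^d$ are $u$ and $u'$;
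\item those of $X_1^{d-1}X_j$, $j\neq1$, are killed by $\xi$;
\item those of $X_2^{d-1}X_j$, $j\neq2$, are killed by $\xi'$.
\end{itemize}
These are $4n-2$ independent affine conditions. For $d\geq3$, the monomials involved are distinct. For $d=2$, only $X_1X_2$ occurs twice, and $[\xi]\neq[\xi']$ by (b).

Thus $g$ lies in a set of codimension at least $(4n-2)-2(n-1)=2n$. Letting $x$ and $x'$ vary, we obtain codimension at least $2n-2(n-1)=2$, as required.

\medskip

\emph{Conclusion.} Let $\tau\in\Kc$ be general, with unique preimage $z\in\Omega'$. The map $Z_2\to\Kc$ is finite over a neighborhood of $\tau$. In the notation of Lemma \ref{lem:local}, its degree is the rank of $\Oc'$ over the image of $\Oc$. This rank is $1$ if $\kappa$ is not exceptional. If $\kappa$ is exceptional, it is the rank of $\kappa[[t,s]]$ over $\kappa[[t^2,s]]$, namely $2$.

By \eqref{eq:divK}, $K$ is irreducible over $\kappa$ in the first case. In the second case it is the square of an irreducible polynomial, and this square root is defined over the perfect field $\FF_2$.

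Finally, let $k$ be a domain, and let $\kappa$ be an algebraic closure of its fraction field. Let $K_0$ be $K$ or its square root, according to the case. It is defined and primitive over the prime ring of $k$, which is $\ZZ$ or $\FF_p$, so the quotient by $K_0$ is flat over that ring. Hence the quotient by $K_0$ over $k$ embeds in the quotient over $\kappa$, which is a domain. Therefore $K_0$ is prime over $k$.
\end{proof}

\end{document}
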